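\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Div}{\mathbf{Div}}
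\newcommand{\Inv}{\mathbf{Inv}}

\begin{document}

\title{Masuoka's theorem without comonadicity.\\ Applications to flat and to pure extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the comonadicity hypothesis from the bicategorical form of Masuoka's theorem due to G\'omez-Torrecillas and Mesablishvili. Endomorphisms of a comatrix coring are described by closed subobjects, and automorphisms by divisorial ones. For bimodules, flatness is enough in the first case and one-sided purity in the second. The theorem in its original form fails for pure extensions in general, and has a converse for matrix algebras. It does hold for all right pure extensions of a Cozzens domain, although these need not be comonadic.
\end{abstract}

\section*{Introduction}

For a ring extension $R\subseteq S$, let $\mathbf I^l(S)$ be the set of $R$--subbimodules $J$ of $S$ such that the multiplication $S\otimes_RJ\to S$ is bijective. Masuoka \cite{Ma} attached to each such $J$ an endomorphism $\Gamma(J)$ of the Sweedler coring $\CC=S\otimes_RS$. He proved that
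\[
\Gamma:\mathbf I^l(S)\longrightarrow\End(\CC)
\]
is an isomorphism of monoids if $S_R$ is faithfully flat, or if $R$ is a bimodule direct summand of $S$. El Kaoutit and G\'omez-Torrecillas \cite{EG} extended this to comatrix corings, and Mesablishvili \cite{Me} replaced both hypotheses by comonadicity. G\'omez-Torrecillas and Mesablishvili \cite[Theorem 2.17]{GM} then proved the theorem for an adjunction $f\dashv u$ in any bicategory, provided that $f\otimes-$ is comonadic. The same hypothesis underlies their later description of relative Picard groups \cite{GM2}.

We know of two results that reach beyond comonadicity. Both concern rings, and both assume that a tensor functor reflects certain isomorphisms. One is a variant of Masuoka's theorem for automorphisms of extensions that split on one side \cite[\S2]{Ma}. The other is \cite[Theorem 3.3]{Me}, which reduces the bijectivity of $\Gamma$ to the preservation of certain equalizers.

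The product of $\mathbf I^l(S)$ is defined as soon as the unit of the adjunction is right pure \cite[Proposition 2.12]{GM}. The best statement one could hope for is therefore that \emph{$\Gamma$ is an isomorphism whenever the unit is pure}. For commutative rings this follows from the Joyal--Tierney theorem \cite{Me0}. We show that it is false in general, and we find what is true in its place.

First, no functor needs to reflect isomorphisms if one uses the right subobjects. For every adjunction, $\Gamma$ is injective on \emph{closed} subobjects and on \emph{divisorial} subobjects, and we determine both images (Theorems \ref{monoid} and \ref{group}). Thus flatness alone gives a description of $\End(\CC)$. As a formal consequence, every adjunction satisfies Masuoka's theorem after a local completion of the bicategory.

Second, for automorphisms purity on one side is enough. In a class of bicategories which includes bimodules over rings and over linear categories, $\Aut(\CC)$ is then the group of divisorial subobjects (Theorem \ref{pure}). These are all invertible if the unit is pure on both sides, which for rings is a small step beyond Masuoka's variant. They cannot be dispensed with in general: a noetherian normal domain containing a field is locally factorial if and only if, in each of its right pure extensions, all divisorial subbimodules are invertible (Theorem \ref{factorial}).

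Third, for endomorphisms even two-sided purity is not enough. Over a perfect field, a right pure extension $R\subseteq M_n(k)$ satisfies Masuoka's theorem only if it is comonadic (Proposition \ref{converse}). An algebra which is commutative, or has a nonzero finite-dimensional module, satisfies the theorem in all its pure extensions if and only if it is von Neumann regular (Corollary \ref{regular}). On the other hand, over a Cozzens domain the theorem holds in its original form for every right pure extension, comonadic or not (Theorem \ref{cozzens}). We do not decide which other simple rings behave in this way.

The map $\Gamma$ and the equalizers used below go back to \cite{Ma,EG,Me}, and our divisorial subobjects imitate divisorial ideals. The idea that purity on one side controls descent on the other is present in Masuoka's variant and in Caenepeel's adaptation \cite{Ca} of \cite{Me0}. The preprint version of \cite[Theorem 2.4]{Ca} asserts that two-sided purity implies comonadicity. Example \ref{three} shows that this needs a further hypothesis; compare \cite{JT}.

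Section \ref{degrees} attaches degrees to $2$--cells with values in the monad of an adjunction. Section \ref{main} contains the two theorems valid in every bicategory. In Section \ref{sufficient} their hypotheses are deduced from flatness and from purity. Section \ref{applications} deals with ring extensions.

\section{Subobjects and their degrees}\label{degrees}

Fix an adjunction $\eta,\e:f\dashv u:\B\to\A$ in a bicategory $\BB$. All our notions are invariant under biequivalence, so we compute as in a $2$--category. Horizontal composition is written by juxtaposition, or by $\otimes$ when naming a functor, and vertical composition by a dot. Put $\V=\BB(\A,\A)$. We have the $\A$--ring $S=uf$, with multiplication $m=u\e f$, and the $\B$--coring $\CC=fu$, with comultiplication $\delta=f\eta u$. We write $\End(\CC)$ and $\Aut(\CC)$ for its coring endomorphisms and automorphisms.

A $2$--cell $x:X\to S$, not necessarily monic, has two transposes
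\[
\bar x=\e f\cdot fx:fX\to f,\qquad \ul x=u\e\cdot xu:Xu\to u,
\]
and $x=u\bar x\cdot\eta X=\ul xf\cdot X\eta$. Given also $y:Y\to S$, put $x*y=m\cdot xy:XY\to S$. Then
\begin{equation}\label{product}
\ol{x*y}=\bar y\cdot\bar xY,\qquad \ul{x*y}=\ul x\cdot X\ul y .
\end{equation}
Let $\I^l$ (resp.\ $\I^r$) be the class of those $x$ for which $\bar x$ (resp.\ $\ul x$) is invertible. Both classes contain $\eta$ and are closed under $*$. A right adjoint reflects isomorphisms between objects in the image of its left adjoint \cite[Lemma 1.2]{GM}. Hence $x\in\I^l$ if and only if $u\bar x=m\cdot Sx$ is invertible, and $x\in\I^r$ if and only if $\ul xf=m\cdot xS$ is invertible. In particular, the subobjects of $S$ that lie in $\I^l$ form the set $\mathbf I^l(S)$ of \cite{GM}.

\begin{definition}
Let $\alpha\in\End(\CC)$. We say that $x:X\to S$ has \emph{left degree} $\alpha$ if $\alpha\cdot\bar xu=f\ul x$, and \emph{right degree} $\alpha$ if $\alpha\cdot f\ul x=\bar xu$.
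\end{definition}

For invertible $\alpha$, having left degree $\alpha$ is the same as having right degree $\alpha^{-1}$. In particular, we may speak of degree $1$.

\begin{lemma}\label{deg}
\begin{itemize}
\item[(i)] If $\bar xu$ is invertible, for instance if $x\in\I^l$, then $x$ has exactly one left degree, namely $\Gamma(x)=f\ul x\cdot(\bar xu)^{-1}$. Dually, each $x\in\I^r$ has exactly one right degree $\Gamma'(x)$.
\item[(ii)] If $x$ and $y$ have left degrees $\alpha$ and $\beta$, then $x*y$ has left degree $\alpha\cdot\beta$, and any composite $x\cdot w$ has left degree $\alpha$. The same holds for right degrees, with $\beta\cdot\alpha$ in place of $\alpha\cdot\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We must check that $\alpha=\Gamma(x)$ is a morphism of corings. It preserves the counit because $\e\cdot\bar xu=\e\cdot f\ul x$. Moreover,
\begin{align*}
\alpha\alpha\cdot\delta\cdot\bar xu
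&=fu\alpha\cdot(\alpha\cdot\bar xu)fu\cdot fX\eta u
=fu\alpha\cdot fxu\\
&=fu(\alpha\cdot\bar xu)\cdot f\eta Xu
=fuf\ul x\cdot f\eta Xu=\delta\cdot f\ul x=\delta\cdot\alpha\cdot\bar xu .
\end{align*}
(ii) By \eqref{product} and the interchange law,
\[
\alpha\cdot\beta\cdot\bar yu\cdot\bar xYu=\alpha\cdot f\ul y\cdot\bar xYu=\alpha\cdot\bar xu\cdot fX\ul y=f\ul x\cdot fX\ul y .
\]
The transposes of $x\cdot w$ are $\bar x\cdot fw$ and $\ul x\cdot wu$, which gives the second claim. The case of right degrees is dual.
\end{proof}

On $\mathbf I^l(S)$, our $\Gamma$ is the map $\Gamma_f$ of \cite{GM}. For $\alpha\in\End(\CC)$ put
\[
\theta_\alpha=\alpha f\cdot f\eta:f\to fS,\qquad \rho_\alpha=u\theta_\alpha:S\to SS .
\]
Since $\alpha$ is a morphism of corings, $\theta_\alpha$ is a coaction:
\begin{equation}\label{coaction}
\e f\cdot\theta_\alpha=1,\qquad f\rho_\alpha\cdot\theta_\alpha=f\eta S\cdot\theta_\alpha .
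\end{equation}
The bijection $\phi\mapsto u\phi f\cdot\eta X\eta$ between $2$--cells $fXu\to fu$ and $2$--cells $X\to SS$ sends $\alpha\cdot\bar xu$ to $\rho_\alpha\cdot x$, and $f\ul x$ to $\eta S\cdot x$. So $x$ has left degree $\alpha$ exactly when it equalizes $\rho_\alpha$ and $\eta S$. We denote the equalizer of this pair in $\V$, when it exists, by
\[
j_\alpha:J_\alpha\to S .
\]
Note that $\rho_1=S\eta$.

\begin{proposition}\label{beck}
Suppose that $j_\alpha$ exists.
\begin{itemize}
\item[(i)] $j_\alpha\in\I^l$ if and only if $f\otimes-$ preserves this equalizer.
\item[(ii)] If $\alpha$ is invertible, then $j_\alpha\in\I^r$ if and only if $-\otimes S$ preserves this equalizer.
\end{itemize}
\end{proposition}

\begin{proof}
(i) This is the usual step in Beck's theorem. By \eqref{coaction}, $\theta_\alpha$ is a split equalizer of $f\rho_\alpha$ and $f\eta S$, with retraction $\e f$. The comparison $fJ_\alpha\to f$ is therefore $\e f\cdot fj_\alpha=\ol{j_\alpha}$.

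(ii) We have $\rho_\alpha u=u\alpha fu\cdot u\delta$, whence
\[
Su\alpha\cdot\rho_\alpha u=u\delta\cdot u\alpha,\qquad Su\alpha\cdot\eta Su=\eta Su\cdot u\alpha .
\]
Thus the pair $(\rho_\alpha u,\eta Su)$ is isomorphic to $(u\delta,\eta Su)$, which has the split equalizer $\eta u$ with retraction $u\e$. It follows that $(\rho_\alpha u,\eta Su)$ has the split equalizer $u\alpha^{-1}\cdot\eta u$, with retraction $u\e\cdot u\alpha=u\e$. Split equalizers are preserved by $-\otimes f$. Hence the comparison morphism for $-\otimes S$ is $(u\e\cdot j_\alpha u)f=\ul{j_\alpha}f$, and this is invertible if and only if $j_\alpha\in\I^r$.
\end{proof}

\section{Masuoka's theorem for an arbitrary adjunction}\label{main}

Our aim is to single out, without reference to $\CC$, the subobjects of $S$ that correspond to its endomorphisms and automorphisms. We begin with endomorphisms.

\begin{definition}
A member $x:X\to S$ of $\I^l$ is \emph{closed} if $\eta X$ is an equalizer of $S\eta X$ and $\eta SX$. Since $x=u\bar x\cdot\eta X$, it is then monic. We write $\mathbf D^l(S)\subseteq\mathbf I^l(S)$ for the set of closed subobjects.
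\end{definition}

\begin{theorem}\label{monoid}
For every adjunction, $\Gamma:\mathbf D^l(S)\to\End(\CC)$ is injective. Its image consists of those $\alpha$ for which $j_\alpha$ exists and is preserved by $f\otimes-$, and its inverse is $\alpha\mapsto j_\alpha$. If every $\alpha$ has this property, then:
\begin{itemize}
\item[(i)] each $x\in\I^l$ factors through exactly one closed subobject $\cl(x)$, so that $\mathbf D^l(S)$ is the set of maximal elements of $\mathbf I^l(S)$;
\item[(ii)] $\mathbf D^l(S)$ is a monoid with product $\cl(x*y)$ and unit $\cl(\eta)$, and $\Gamma$ is an isomorphism of monoids.
\end{itemize}
\end{theorem}

\begin{proof}
Let $x\in\I^l$ and $\alpha=\Gamma(x)$. We have
\[
\rho_\alpha\cdot u\bar x=u(\alpha\cdot\bar xu)f\cdot SX\eta=Sx=Su\bar x\cdot S\eta X,\qquad
\eta S\cdot u\bar x=Su\bar x\cdot\eta SX .
\]
So the isomorphisms $u\bar x$ and $Su\bar x$ carry the fork $X\to SX\rightrightarrows SSX$ to the fork formed by $x$, $\rho_\alpha$ and $\eta S$. Thus $x$ is closed if and only if $x=j_\alpha$. With Proposition \ref{beck}(i), this proves the first assertions.

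Now assume that $\Gamma$ is onto. Each $x\in\I^l$ factors through $j_{\Gamma(x)}$. If it factors through $j_\beta$, then $\beta=\Gamma(x)$ by Lemma \ref{deg}. This gives (i). By the same lemma, $\cl(j_\alpha*j_\beta)=j_{\alpha\cdot\beta}$ and $\cl(\eta)=j_1$, which gives (ii).
\end{proof}

Recall that $f\otimes-:\V\to\BB(\A,\B)$ is precomonadic exactly when $\eta X$ is an equalizer of $S\eta X$ and $\eta SX$ for all $X$. Every member of $\I^l$ is then closed, and we obtain the following bicategorical counterpart of \cite[Theorem 3.3]{Me}.

\begin{corollary}\label{pre}
If $f\otimes-$ is precomonadic, then $\Gamma:\mathbf I^l(S)\to\End(\CC)$ is an injective homomorphism of monoids. It is an isomorphism if and only if every $j_\alpha$ exists and lies in $\I^l$.
\end{corollary}

A comonadic functor creates the equalizers of the pairs that it splits, so this contains \cite[Theorem 2.17]{GM}. We turn to automorphisms, where Proposition \ref{beck}(ii) allows us to work on the other side.

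\begin{definition}
Let $x\in\I^r$. A \emph{residual} of $x$ is a monomorphism $x^\vee:X^\vee\to S$ such that a $2$--cell $z:Z\to S$ factors through $x^\vee$ if and only if $z*x$ equalizes $S\eta$ and $\eta S$. We call $x$ \emph{divisorial} if $x^\vee$ exists, lies in $\I^r$, and has residual $x$. The set of divisorial subobjects is denoted by $\Div(S)$.
\end{definition}

\begin{lemma}\label{residual}
If $x\in\I^r$, then $x^\vee=j_{\Gamma'(x)}$, either side existing if the other does.
\end{lemma}

\begin{proof}
Put $\beta=\Gamma'(x)$. For any $z:Z\to S$,
\[
\ol{z*x}\,u=\beta\cdot f\ul x\cdot\bar zXu=\beta\cdot\bar zu\cdot fZ\ul x,\qquad f\,\ul{z*x}=f\ul z\cdot fZ\ul x .
\]
As $\ul x$ is invertible, $z*x$ has degree $1$ if and only if $z$ has left degree $\beta$.
\end{proof}

\begin{theorem}\label{group}
For every adjunction, $\Gamma$ defines an injection $\Div(S)\to\Aut(\CC)$, with inverse $\alpha\mapsto j_\alpha$. Its image consists of those $\alpha$ for which $j_\alpha$ and $j_{\alpha^{-1}}$ exist and are preserved by $-\otimes S$. If every automorphism has this property, then $\Div(S)$ is a group with product $(x*y)^{\vee\vee}$, and $\Gamma$ is an isomorphism of groups.
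\end{theorem}

\begin{proof}
Let $x$ be divisorial, $\beta=\Gamma'(x)$ and $\alpha=\Gamma'(x^\vee)$. By Lemma \ref{residual}, $x^\vee=j_\beta$ and $x=j_\alpha$. Then $\alpha\cdot\beta\cdot f\ul x=\alpha\cdot\bar xu=f\ul x$, so $\alpha\cdot\beta=1$. The same argument for $x^\vee$ gives $\beta\cdot\alpha=1$. Hence $\bar xu=\beta\cdot f\ul x$ is invertible and $\Gamma(x)=\alpha$. Both equalizers are preserved, by Proposition \ref{beck}(ii).

Conversely, if $\alpha$ has the stated property, then $j_\alpha$ and $j_{\alpha^{-1}}$ lie in $\I^r$. Their right degrees are $\alpha^{-1}$ and $\alpha$, so each is the residual of the other. Finally, if all automorphisms have the property, then $j_\alpha*j_\beta\in\I^r$ has right degree $(\alpha\cdot\beta)^{-1}$. Two applications of Lemma \ref{residual} give $(j_\alpha*j_\beta)^{\vee\vee}=j_{\alpha\cdot\beta}$.
\end{proof}

Let $\Inv(S)$ be the group of \emph{invertible} subobjects: those $x$ for which there is $y$ with $x*y$ and $y*x$ isomorphic to $\eta$ over $S$.

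\begin{proposition}\label{invertible}
Suppose that $\eta$ is an equalizer of $S\eta$ and $\eta S$. Then $\Inv(S)\subseteq\Div(S)$. For $x\in\Div(S)$, write $x*x^\vee=\eta\cdot w$ and $x^\vee*x=\eta\cdot w'$. Then $wS$ and $w'S$ are invertible, and $x\in\Inv(S)$ if and only if $w$ and $w'$ are invertible.
\end{proposition}

\begin{proof}
Let $x$ be invertible with inverse $y$, so that $XY\cong1\cong YX$. By \eqref{product}, $\ul x$ is a split epimorphism and $Y\ul x$ is a split monomorphism. Thus $x\in\I^r$, and likewise $y\in\I^r$. Moreover $y=\ul yf\cdot Y\eta$ is monic. If $z*x$ factors through $\eta$, then $z\cong z*x*y$ factors through $y$, and the converse is clear. So $y=x^\vee$ and, by symmetry, $x=y^\vee$. This proves the first and last assertions. For any divisorial $x$, the $2$--cells $wu=\ul{x*x^\vee}$ and $w'u=\ul{x^\vee*x}$ are invertible by \eqref{product}, hence so are $wS$ and $w'S$.
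\end{proof}

The conditions in both theorems can always be met by enlarging $\BB$. Let $\widehat\BB$ have the same objects as $\BB$ and hom-categories $[\BB(\A,\B),\mathbf{Set}]^{op}$, for a large enough category of sets, with composition given by Day convolution \cite{Da}. Its hom-categories are complete, and composition preserves limits in each variable. The Yoneda embeddings form a locally fully faithful homomorphism $\BB\to\widehat\BB$, which therefore does not change $\End(\CC)$. Hence:

\begin{corollary}
For every adjunction in every bicategory $\BB$, the map $\Gamma$ gives isomorphisms $\mathbf D^l(S)\cong\End(\CC)$ and $\Div(S)\cong\Aut(\CC)$, where the subobjects of $S$ are taken in $\widehat\BB$.
\end{corollary}

Each result of this section has a dual, obtained by passing to the transpose bicategory.

\section{Sufficient conditions: flatness and purity}\label{sufficient}

We now look for conditions under which no enlargement is needed. The first is immediate from Theorem \ref{monoid}.

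\begin{theorem}\label{flat}
If $\V$ has equalizers and $f\otimes-:\V\to\BB(\A,\B)$ preserves them, then $\Gamma:\mathbf D^l(S)\to\End(\CC)$ is an isomorphism of monoids.
\end{theorem}

For the rest of the section, assume that the hom-categories of $\BB$ are abelian and that composition is additive and right exact in each variable. As in \cite[Section 3]{GM}, $\eta$ is \emph{right pure} if $\eta h$ is monic for every $h$ with codomain $\A$. It is \emph{left pure} if $h\eta$ is monic for every $h$ with domain $\A$.

Right purity makes $f\otimes-$ precomonadic. Indeed, let $c:SX\to C$ be the cokernel of $\eta X$. If $z$ equalizes $S\eta X$ and $\eta SX$, then $\eta C\cdot c\cdot z=Sc\cdot S\eta X\cdot z=0$, so $c\cdot z=0$.

\begin{definition}
A $1$--cell $h:\C\to\A$ is \emph{flat} if $-\otimes h:\V\to\BB(\C,\A)$ is exact. We say that $\A$ \emph{has enough flats} if there is a family of flat $1$--cells $q:\C_q\to\A$ such that:
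\begin{itemize}
\item[(a)] an object $X$ of $\V$ is zero whenever $Xq=0$ for all $q$;
\item[(b)] every $1$--cell $\C_q\to\A$ is a quotient of a flat one.
\end{itemize}
\end{definition}

The key point is that purity makes the passage to coinvariants exact.

\begin{lemma}\label{exact}
Let $T$ be an additive endofunctor of an abelian category, and $\eta:1\to T$ a natural transformation with monic components. Consider pairs $(X,\rho:X\to TX)$ with $T\rho\cdot\rho=T\eta_X\cdot\rho$, and put $X^{co}=\ker(\rho-\eta_X)$. If $X'\to X\to X''$ is an exact sequence of such pairs, with morphisms commuting with the $\rho$'s, then $X'^{co}\to X^{co}\to X''^{co}$ is exact.
\end{lemma}

\begin{proof}
Call the first morphism $w$, and put $d=\rho'-\eta_{X'}$, so that $Td\cdot\rho'=0$. Let $\psi:X\to Q$ and $\chi:TX'\to Q$ form the pushout of $w$ and $d$. Then
\[
T\psi\cdot\rho\cdot w=T\psi\cdot Tw\cdot\rho'=T\chi\cdot Td\cdot\rho'=0 .
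\]
We chase elements. If $x\in X^{co}$ maps to zero in $X''$, then it lies in the image of $w$, and so
\[
\eta_Q(\psi(x))=T\psi(\eta_X(x))=T\psi(\rho(x))=0 .
\]
Thus $\psi(x)=0$. Since $Q$ is the cokernel of $(w,-d):X'\to X\oplus TX'$, there is $x'$ with $w(x')=x$ and $d(x')=0$.
\end{proof}

\begin{theorem}\label{pure}
Suppose that $\A$ has enough flats and that $\eta$ is right pure.
\begin{itemize}
\item[(i)] $\Gamma:\Div(S)\to\Aut(\CC)$ is an isomorphism of groups.
\item[(ii)] If $1_\A$ has no proper subobject $I$ with $IS\to S$ epic, then $\Div(S)=\Inv(S)$. This is the case if $\eta$ is also left pure.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Fix $\alpha$. For $h:\C\to\A$, let $L(h)$ be the kernel of $(\rho_\alpha-\eta S)h$, and let $c_h:J_\alpha h\to L(h)$ be the comparison. By \eqref{coaction}, the pair $(Sh,\rho_\alpha h)$ is as in Lemma \ref{exact} for $T=S\otimes-$. Since $h\mapsto Sh$ is right exact, the lemma shows that $L$ is right exact.

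Now $c_h$ is invertible for flat $h$. By (b) every $h:\C_q\to\A$ has a presentation by flat $1$--cells, so $c_h$ is invertible for all such $h$. As $q$ is flat, $c_Sq$ is identified with $c_{Sq}$. By (a), the kernel and cokernel of $c_S$ vanish. Thus $-\otimes S$ preserves the equalizer $j_\alpha$, and Theorem \ref{group} applies.

(ii) Let $x$ be divisorial, put $Y=X^\vee$, and take $w:XY\to1$ and $w':YX\to1$ as in Proposition \ref{invertible}. Since $wS$ and $w'S$ are invertible, the hypothesis shows that $w$ and $w'$ are epic. We finish as for a Morita context. Associativity of $*$ and the fact that $x$ and $x^\vee$ are monic give $wX=Xw'$ and $w'Y=Yw$. Hence $wXY=XYw$. If $\kappa:Z\to XY$ is the kernel of $w$, then
\[
\kappa\cdot Zw=XYw\cdot\kappa XY=wXY\cdot\kappa XY=0 .
\]
Since $Zw$ is epic, $\kappa=0$. So $w$ is invertible, and by symmetry so is $w'$.

Finally, if $IS\to S$ is epic, then $(1/I)S=0$. When $\eta$ is left pure, $1/I$ embeds in $(1/I)S$, so $I=1$.
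\end{proof}

\section{Applications}\label{applications}

In the bicategory of bimodules over small linear categories \cite[Section 4]{GM}, every object has enough flats. Take the representable modules as the $q$'s; the functors $-\otimes q$ are then evaluations, and every module is a quotient of a direct sum of representables. So Theorems \ref{flat} and \ref{pure} apply to all the comatrix corings of that bicategory. We concentrate on extensions of unital rings.

We compose bimodules in the usual order of the tensor product. An extension $R\subseteq S$ gives the adjunction $f={}_SS_R\dashv u={}_RS_S$, with $\CC=S\otimes_RS$. Unadorned tensor products are now over $R$. The extension is right pure if $N\to S\otimes N$ is injective for all left $R$--modules $N$. An endomorphism $\alpha$ amounts to the element $g=\alpha(1\otimes1)=\sum a_i\otimes b_i$, which must commute with $R$ and be grouplike:
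\begin{equation}\label{grouplike}
\sum_i a_ib_i=1,\qquad \sum_{i,l}a_i\otimes b_ia_l\otimes b_l=\sum_i a_i\otimes1\otimes b_i .
\end{equation}
We have $J_\alpha=\{s\in S: sg=1\otimes s\}$.

If $x:J\to S$ lies in $\I^r$, then $J\otimes S\cong S$. So every right $R$--linear map $J\to S$ has the form $j\mapsto s\,x(j)$ for a unique $s\in S$. For a right pure extension, the residual is therefore
\begin{equation}\label{dual}
J^\vee=\{s\in S: s\,x(J)\subseteq R\}\cong\Hom(J_R,R_R).
\end{equation}
Theorems \ref{flat} and \ref{pure} now read as follows.

\begin{theorem}\label{rings}
Let $R\subseteq S$ be a ring extension.
\begin{itemize}
\item[(i)] If $S_R$ is flat, then $\End(\CC)$ is isomorphic to the monoid of maximal members of $\mathbf I^l(S)$, the product of $J$ and $J'$ being the maximal member containing $JJ'$.
\item[(ii)] If the extension is right pure, then $\Aut(\CC)$ is isomorphic to the group of subbimodules $J$ such that $J^{\vee\vee}=J$ and the multiplications $J\otimes S\to S$ and $J^\vee\otimes S\to S$ are bijective. The product is $(JJ')^{\vee\vee}$.
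\item[(iii)] If, in addition to right purity, $IS\ne S$ for every proper ideal $I$ of $R$, then $\Gamma:\Inv(S)\to\Aut(\CC)$ is an isomorphism. This holds if the extension is also left pure, or if $R$ is simple.
\end{itemize}
\end{theorem}

To test the sharpness of these statements we need a supply of pure extensions. Let $k$ be a field and $D=\Hom_k(-,k)$. Bimodules over a $k$--algebra are assumed to be $k$--central.

\begin{lemma}\label{end}
Let $R$ be a $k$--algebra, $M$ a left $R$--module and $S=\End_k(M)$.
\begin{itemize}
\item[(i)] If $DR$ is a direct summand of $M$, then $R\to S$ is right pure.
\item[(ii)] If $R$ is a direct summand of $M$, then $R\to S$ is left pure.
\item[(iii)] If a bimodule $J$ is finitely presented on the right, then each isomorphism of left modules $J\otimes M\to M$ defines a member $x:J\to S$ of $\I^r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $0\ne n\in N$. As $DR$ is a cogenerator, some $R$--linear $\psi:N\to M$ has $\psi(n)\neq0$. The map $s\otimes n'\mapsto s\psi(n')$ shows that $1\otimes n\ne0$.

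(ii) If $p:M\to R$ is linear and $p(m_0)=1$, then $s\mapsto p(sm_0)$ is a left linear retraction.

(iii) Let $x(j)$ send $m$ to the image of $j\otimes m$. The multiplication $J\otimes S\to S$ is the composite $J\otimes\Hom_k(M,M)\to\Hom_k(M,J\otimes M)\cong S$. The first map is bijective, because both its ends are right exact in $J$ and agree for $J=R$.
\end{proof}

\begin{theorem}\label{factorial}
Let $R$ be a commutative noetherian normal domain containing a field $k$. Then $\Gamma:\Inv(S)\to\Aut(\CC)$ is an isomorphism for every right pure extension $R\subseteq S$ if and only if $R$ is locally factorial.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ is always an isomorphism, and let $\mathfrak a$ be a divisorial ideal. For $n\in\mathbb Z$ let $T_n$ be its $n$-th divisorial power, so that $\Hom(T_m,T_n)=T_{n-m}$. Put $M=\bigoplus_nDT_n$ and $S=\End_k(M)$. This extension is right pure by Lemma \ref{end}(i). Since $T_m$ is finitely presented, the map
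\[
T_m\otimes DT_n\to D\Hom(T_m,T_n)=DT_{n-m},\qquad t\otimes\phi\mapsto\phi(t\,-),
\]
is bijective. Lemma \ref{end}(iii) gives $x_\pm:T_{\pm1}\to S$ in $\I^r$, and the products $x_+*x_-$ and $x_-*x_+$ take values in $R$. By Lemma \ref{deg}, $\beta=\Gamma'(x_+)$ is an automorphism, so $J_\beta$ is invertible by assumption. But $J_\beta\cong\Hom(\mathfrak a,R)$ by Lemma \ref{residual} and \eqref{dual}. Hence every divisorial ideal is invertible, that is, $R$ is locally factorial.

Conversely, let $R$ be locally factorial, $J\in\Div(S)$ and $J'=J^\vee$. By \eqref{dual}, $J\cong\Hom(J'_R,R)$ is torsion-free as a left module. Since $JJ'S=S$, we can choose $j\in J$ and $j'\in J'$ with $jj'\ne0$. Then $z\mapsto j'z$ embeds $J_R$ in $R$. In the same way $J'_R$ is isomorphic to a nonzero ideal. So ${}_RJ$ is isomorphic to a divisorial ideal, and is an invertible module.

By normality, the endomorphisms of a nonzero ideal are scalars. Hence $rz=z\sigma(r)$ and $zr=\tau(r)z$, for $r\in R$ and $z\in J$, with ring endomorphisms $\sigma$ and $\tau$ of $R$. These are mutually inverse, because both actions are faithful. Thus $J_R$ is an invertible module too, and its trace ideal $J'J$ equals $R$. By symmetry $JJ'=R$. So $J\in\Inv(S)$, and Theorem \ref{rings}(ii) applies.
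\end{proof}

For instance, $k[[a^2,ab,b^2]]$ has a right pure extension with a coring automorphism that comes from no invertible subbimodule. This ring is pure-injective, so the extension even splits as a map of right modules.

We now consider the whole monoid $\End(\CC)$.

\begin{example}\label{three}
Let $S=M_3(k)$ and $R=k[t]/(t^2)$, with $t=e_{12}$. Since $R$ is self-injective, the extension splits on both sides. Put
\[
g=e_{11}\otimes e_{11}+e_{22}\otimes e_{22}+e_{33}\otimes e_{33}.
\]
Then $tg=e_{12}\otimes e_{22}=e_{11}\otimes e_{12}=gt$. From $e_{11}=te_{21}$ and $e_{22}=e_{21}t$ we get
\[
e_{22}\otimes e_{11}=e_{33}\otimes e_{11}=e_{22}\otimes e_{33}=0 .
\]
So $e_{ii}\otimes e_{ll}\otimes e_{ii}=0$ for $i\ne l$, which gives \eqref{grouplike}. Let $\alpha$ be the corresponding endomorphism, and $s\in J_\alpha$. The elements $\phi=e_{13}$ and $\phi=e_{33}$ commute with $R$, so we may apply $a\otimes b\mapsto a\phi b$ to the equation $sg=1\otimes s$. This yields $e_{13}s=0$ and $se_{33}=e_{33}s=0$. Hence $SJ_\alpha\ne S$, and $\alpha$ is not in the image of $\Gamma:\mathbf I^l(S)\to\End(\CC)$.
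\end{example}

This is an instance of a converse to Masuoka's theorem.

\begin{proposition}\label{converse}
Let $k$ be perfect and $R\subseteq S=M_n(k)$ a right pure extension of $k$--algebras. The following are equivalent:
\begin{itemize}
\item[(i)] $S_R$ is faithfully flat;
\item[(ii)] $S\otimes-$ is comonadic;
\item[(iii)] $\Gamma:\mathbf I^l(S)\to\End(\CC)$ is surjective.
\end{itemize}
\end{proposition}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are known \cite{Me}. Assume (iii), and put $M=k^n$ and $E=\End_R(M)\subseteq S$. Since $S=M\otimes_kDM$ and $DM\otimes M\cong DE$, we have isomorphisms
\[
S\otimes S\cong\Hom_k(E,S),\qquad S\otimes S\otimes S\cong\Hom_k(E\otimes_kE,S),
\]
given by inserting elements of $E$ between the factors and multiplying. Under these, the $R$--central solutions of \eqref{grouplike} are the algebra endomorphisms $\sigma$ of $E$. The corresponding subbimodule is $J=\{s: s\sigma(\phi)=\phi s\text{ for all }\phi\in E\}$.

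Take for $\sigma$ the projection onto a Wedderburn--Malcev complement of the radical of $E$. Twisting $M$ by $\sigma$ gives a semisimple $E$--module in which every simple module occurs. By (iii), $SJ=S$, so the elements of $J$ embed this twisted module in a power of $M$. Thus every simple $E$--module embeds in $M$.

By purity and finite dimensionality, $R_R$ is a summand of $S_R\cong(DM)^n$. So every indecomposable injective left $R$--module is a summand of $M$. Suppose that $M$ has a non-injective indecomposable summand $eM$, with $e\in E$ idempotent. Choose a simple $E$--submodule $L\subseteq M$ with $eL\ne0$. Some map from $eM$ to an indecomposable injective does not vanish on $eL$. It defines an element of the radical of $E$ which does not annihilate $L$, a contradiction. Hence $M$ is injective and $S_R$ is projective. With purity, this gives (i).
\end{proof}

Failure is not confined to finite dimension.

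\begin{theorem}\label{failure}
Let $R$ be a $k$--algebra with a bimodule $P$ such that $P_R$ is finitely presented but not projective. Then there is an extension $R\subseteq S$, pure on both sides, for which $\Gamma:\mathbf I^l(S)\to\End(\CC)$ is not surjective.
\end{theorem}

\begin{proof}
Put $J=R\oplus P$, $J^*=\Hom(J_R,R)$ and
\[
M=\bigoplus_{n\ge0}\bigl(P^{\otimes n}\otimes(R\oplus DR\oplus J^*)\bigr)^{(\mathbb N)},\qquad S=\End_k(M).
\]
Then $J\otimes M=M\oplus(P\otimes M)\cong M$. By Lemma \ref{end}, the extension is pure on both sides and we have $x:J\to S$ in $\I^r$.

Suppose that $\beta=\Gamma'(x)$ is in the image of $\Gamma$. Then $J_\beta=J^\vee\cong J^*$ lies in $\mathbf I^l(S)$. Applying $\Hom_S(-,M)$ to $S\otimes J^\vee\cong S$ gives $M\cong\Hom_R(J^*,M)$. Composing with $J\otimes M\cong M$, we see that the natural map
\[
J\otimes N\to\Hom_R(J^*,N),\qquad j\otimes n\mapsto(\phi\mapsto\phi(j)n),
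\]
is bijective for $N=M$, hence for every summand $N$ of $M$. Taking $N=J^*$, we find $j_i\in J$ and $\phi_i\in J^*$ with $\phi=\sum\phi(j_i)\phi_i$ for all $\phi\in J^*$. Taking $N=R$, we find that $J^*$ separates the points of $J$. Therefore $j=\sum j_i\phi_i(j)$ for all $j\in J$. So $J_R$ is projective, contrary to the choice of $P$.
\end{proof}

\begin{corollary}\label{regular}
Let $R$ be a $k$--algebra which is commutative or has a nonzero finite-dimensional module. The following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma:\mathbf I^l(S)\to\End(\CC)$ is an isomorphism for every right pure extension of $R$;
\item[(ii)] the same holds for every extension which is pure on both sides;
\item[(iii)] $R$ is von Neumann regular.
\end{itemize}
Moreover, a right noetherian $k$--algebra satisfying (ii) is a finite product of simple rings.
\end{corollary}

\begin{proof}
Every extension of a regular ring is faithfully flat, so (iii)$\Rightarrow$(i)$\Rightarrow$(ii). If $a\notin aRa$, then $R/aR$ is not projective. Theorem \ref{failure} then applies to $P=R/aR$ in the commutative case, and to $P=W\otimes_k(R/aR)$ if $W\neq 0$ is a finite-dimensional left module.

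In the noetherian case, (ii) forces $(R/I)_R$ to be projective for every ideal $I$, so $I=eR$ for an idempotent $e$. Then $R$ is semiprime, and each such $e$ is central. The claim follows.
\end{proof}

Some restriction on $R$ is needed in Corollary \ref{regular}, as we now show. Let $K$ be a universal differential field of characteristic zero, with derivation $\partial$ and field of constants $k$. We call $R=K[y;\partial]$ a \emph{Cozzens domain}. By \cite{Co}, it is a simple principal left and right ideal domain, not a division ring. On each side it has a unique simple module, which is injective.

Thus every finitely generated $R$--module is a direct sum of copies of $R$ and of the simple module, whose endomorphism ring is $k$. Consequently, \emph{a bimodule which is finitely generated and torsion on the right is zero}. Otherwise its left action would be a unital homomorphism $R\to M_n(k)$. Taking traces shows that this is impossible, because $yt-ty=1$ for any $t\in K$ with $\partial t=1$.

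\begin{theorem}\label{cozzens}
If $R$ is a Cozzens domain, then $\Gamma:\mathbf I^l(S)\to\End(\CC)$ is an isomorphism of monoids for every right pure extension $R\subseteq S$.
\end{theorem}

\begin{proof}
Fix $\alpha$, with $g=\sum a_i\otimes b_i$, and put $J=J_\alpha$. By Corollary \ref{pre} we must show that $S\otimes J\to S$ is bijective. For a left $R$--module $N$, let $\eta_N:N\to S\otimes N$ be the unit and put
\[
F(N)=\Bigl\{z\in S\otimes N:\ \sum a_i\otimes b_iz=(S\otimes\eta_N)(z)\Bigr\}.
\]
This is the kernel of a bimodule map $S\to S\otimes S$ tensored with $N$. If $j\in J$ and $z\in F(N)$, then $(S\otimes\eta_N)(jz)=1\otimes jz$, so $jz\in\eta_N(N)$ by precomonadicity. We obtain a natural left linear map
\[
\lambda_N:F(N)\to\Hom_R(J,N),\qquad z\mapsto(j\mapsto jz).
\]
For an $S$--module $M$, the map $m\mapsto\sum a_i\otimes b_im$ is a bijection $M\to F(M)$ by \eqref{grouplike}, with inverse given by the action. It identifies $\lambda_M$ with $\Hom_S(S,M)\to\Hom_S(S\otimes J,M)$. So it suffices to prove that $\lambda_M$ is bijective for all $S$--modules $M$.

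\emph{Step 1: $\lambda_N$ is bijective if $N$ is injective.} Any linear map $J\to N$ extends to some $\psi:S\to N$, and is the image of $\sum a_i\otimes\psi(b_i)\in F(N)$. Now let $z\in F(N)$ satisfy $Jz=0$. Choose an $R$--linear retraction $\pi$ of $\eta_N$, and put $\psi(s)=\pi(sz)$. Applying $S\otimes\pi$ to the equation defining $F(N)$ gives $z=\sum a_i\otimes\psi(b_i)$. The map $\psi$ vanishes on $J$, which is the kernel of $d:S\to S\otimes S$, $d(s)=sg-1\otimes s$. So $\psi$ factors through $d$. Since $\sum a_i\otimes d(b_i)=0$ by \eqref{grouplike}, we get $z=0$.

\emph{Step 2: the extension is not left pure.} Then the map $L\to L\otimes S$ is not injective for the simple right module $L$. So it is zero, and $L\otimes S=0$. It follows that $(R/rR)\otimes M=0$ for all $r\ne0$ and all $S$--modules $M$. Thus $M$ is divisible, hence injective over $R$, and Step 1 finishes the proof.

\emph{Step 3: the extension is left pure.} For $j\in J$ we have $1\otimes j=\sum ja_i\otimes b_i$. Right purity, applied to $S/\sum Rb_i$, gives $J\subseteq\sum Rb_i$. Similarly, left purity gives $F(R)\subseteq\sum a_iR$. Since $R$ is noetherian, ${}_RJ$ is finitely presented, and $\lambda_R$ is a map between bimodules which are finitely generated on the right.

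Let $Q$ be the division ring of fractions of $R$. It is a flat left module, so $\lambda_R\otimes Q$ is identified with $\lambda_Q$. This is bijective by Step 1. So the kernel and cokernel of $\lambda_R$ are bimodules which are finitely generated and torsion on the right, and they vanish. Every finitely generated $N$ is the sum of a free and an injective module, so $\lambda_N$ is bijective for such $N$. Both functors preserve direct limits, and therefore $\lambda_N$ is bijective for all $N$.
\end{proof}

\begin{example}
Theorem \ref{cozzens} is not a consequence of \cite[Theorem 2.17]{GM}. Let $R$ be a Cozzens domain, $M=R\oplus DR$ and $S=\End_k(M)$. This extension is pure on both sides by Lemma \ref{end}. The bimodule endomorphism $h:r\otimes r'\mapsto ry\otimes r'$ of $R\otimes_kR$ is injective. But $S\otimes h$ is not, since $yM\ne M$ and so $sy=0$ for some $s\ne0$. As $y=yy'y$ for some $y'\in S$, the kernel of $S\otimes h$ is preserved by every additive functor. If $S\otimes-$ were comonadic, it would create this kernel, which contradicts $\ker h=0$.
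\end{example}

\begin{thebibliography}{99}

\bibitem{Ca} S. Caenepeel, \emph{Galois corings from the descent theory point of view}, preprint version, arXiv:math/0311377.

\bibitem{Co} J. H. Cozzens, \emph{Homological properties of the ring of differential polynomials}, Bull. Amer. Math. Soc. \textbf{76} (1970), 75--79.

\bibitem{Da} B. J. Day, \emph{Biclosed bicategories: localisation of convolution}, arXiv:0705.3485.

\bibitem{EG} L. El Kaoutit and J. G\'omez-Torrecillas, \emph{Comatrix corings and invertible bimodules}, arXiv:math/0501032.

\bibitem{GM} J. G\'omez-Torrecillas and B. Mesablishvili, \emph{A bicategorical version of Masuoka's theorem. Applications to bimodules over functor categories and to firm bimodules}, arXiv:0808.2553 (numbering of the August 2008 version).

\bibitem{GM2} J. G\'omez-Torrecillas and B. Mesablishvili, \emph{Some exact sequences associated with adjunctions in bicategories. Applications}, arXiv:1610.00905.

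\bibitem{JT} G. Janelidze and W. Tholen, \emph{Facets of descent, III: monadic descent for rings and algebras}, Appl. Categ. Structures \textbf{12} (2004), 461--477.

\bibitem{Ma} A. Masuoka, \emph{Corings and invertible bimodules}, Tsukuba J. Math. \textbf{13} (1989), 353--362.

\bibitem{Me0} B. Mesablishvili, \emph{Pure morphisms of commutative rings are effective descent morphisms for modules -- a new proof}, Theory Appl. Categ. \textbf{7} (2000), 38--42.

\bibitem{Me} B. Mesablishvili, \emph{On a generalization of Grothendieck's theorem}, arXiv:math/0605470 (whose numbering we use); see also \emph{Comonadicity and invertible bimodules}, J. Algebra \textbf{313} (2007), 761--772.

\end{thebibliography}

\end{document}
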